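\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\Univ}{\texttt{Univ}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\toss}{\mathtt{toss}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\set}{\mathtt{set}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\down}{\mathtt{down}}
\newcommand{\fin}{\hfill$\triangle$}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alem}{Lemma}[section]
\newtheorem{aprop}[alem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Stochastic Chemical Reaction Networks for Robustly and Exactly Realizing Probability Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
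\maketitle

\begin{abstract}
We determine which distributions on the $d$-dimensional non-negative integer lattice are exactly the marginal of the limit distribution of a robust stochastic chemical reaction network, that is, one whose limit distribution is the same for all initial conditions. Two conditions are necessary and sufficient. The support must be closed upwards in every coordinate that does not vanish identically, and on the support the probability of $v$ must be at least a constant times a negative power of $|v|!$. If the support is the whole lattice, bimolecular reactions suffice. Moreover, once the support and the power are fixed, one network realizes all such distributions as a single rate constant varies. In particular, one bimolecular network robustly approximates every distribution in dimension $d$. This strengthens the universal approximation theorem of Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree, and proves the bimolecular version that they conjectured.
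\end{abstract}

\section{Introduction}

When a well-mixed chemical system contains few molecules, it is usually modeled as a chemical reaction network (CRN) with stochastic mass-action kinetics. The molecular counts then form a continuous-time Markov chain, and the long-run behavior of the system is described by a limit distribution. For special classes of networks this distribution is very constrained. Complex balanced networks, for example, have stationary distributions of product-Poisson form \cite{ACK}. It is natural to ask which constraints remain for general networks, if only some of the species are observed.

Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree \cite{COAW} proved that none remain if a small error is tolerated. Every distribution can be approximated by a marginal of the limit distribution of a CRN that is \emph{robust}, meaning that the limit does not depend on the initial condition. Their networks grow without bound as the error decreases, in size and in the number of molecules per reaction, whenever the target has infinite support. They conjectured that reactions with at most two molecules on each side should suffice. Their theorem also leaves open which distributions are attained, and not merely approached.

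We answer both questions. Our main result is that \textit{a distribution $q$ is exactly a marginal of the limit distribution of a robust CRN if and only if its support is closed upwards in the coordinates that do not vanish identically, and $q(v)\geq c\,(|v|!)^{-\alpha}$ on the support for some $c,\alpha>0$} (Theorem~\ref{thm:main}). No moment, regularity, or computability condition appears. Tails may be arbitrarily heavy, and the probabilities of neighboring states may be unrelated. On the other hand, a discrete Gaussian is out of reach, as is every finitely supported distribution other than the point mass at the origin.

The network we construct depends only on the support and on $\alpha$. All other information about $q$ is stored in one rate constant, and the network is bimolecular when the support is the whole lattice. The conjecture of \cite{COAW} follows, with a single network for each dimension (Theorem~\ref{thm:bimolecular}). In Section~\ref{sec:sharp} we show that the dependence on the support and on $\alpha$ cannot be removed, and that some supports force reactions of higher molecularity.

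These are results about expressive power, and the construction is not meant for the laboratory. It has many species, exactness requires one real rate constant to be set exactly, and we give no bound on mixing times.

Among earlier constructions, that of Cardelli, Kwiatkowska, and Laurenti \cite{CKL} realizes finitely supported distributions exactly, but from a prescribed initial state. The closest result for bimolecular networks is the stochastic morpher of Plesa, Stan, Ouldridge, and Bae \cite{PSOB}. It approximates distributions of bounded support under a separation of time scales, assumes that a controlling molecule is initially present, and grows with the support. Plesa \cite{Plesa} studies more generally the approximation of higher-order reactions by bimolecular ones. Xu, Hansen, and Wiuf \cite{XHW} classify the tails of stationary distributions of one-dimensional chains with power-law rates. The lightest tails in their classification are of factorial type, so their work is a one-species forerunner of our necessary tail condition.

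Several of our tools are borrowed. The simulation of a register machine by a leader molecule, with a timer that tests for the absence of a species, comes from Angluin et al.\ \cite{AADFP} and Soloveichik et al.\ \cite{SCWB}. Making errors summable through a growing molecular count appears in \cite{SCWB,CDS}, and removing surplus leaders by collisions in \cite{AADFP,PSOB}. Reading advice from the digits of the bias of a coin is also a known device \cite{OK,AD}, and the plan of building a distribution from approximate point masses is that of \cite{COAW}. What we add is a bound showing that all the errors of the network together contribute a measure with a factorially light tail, and a way to compensate for that measure exactly.

\section{Preliminaries}

\subsection{Notation}

For $x\in\Int_{\geq0}^d$ we write $x(i)$ for the $i$th entry, $|x|=\sum_i x(i)$, and $x!=\prod_i x(i)!$. Inequalities between vectors are entrywise, $e_i$ is the $i$th unit vector, and $\delta_x$ is the point mass at $x$. A set $\Upsilon\subseteq\Int_{\geq0}^d$ is an \emph{upper set} if $v+e_i\in\Upsilon$ for all $v\in\Upsilon$ and all $i$. For any $\Upsilon$, the set $\Upsilon_{\min}$ of its minimal elements is finite by Dickson's lemma.

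\subsection{Model}

A CRN consists of finitely many species and finitely many reactions $y\to y'$, each with a rate constant $\kappa_{y\to y'}>0$. The \emph{complexes} $y\neq y'$ are non-negative integer combinations of species, identified with vectors. A \emph{state} $x$ lists the counts of the species. The reaction $y\to y'$ is \emph{enabled} if $x\geq y$, and it then takes $x$ to $x-y+y'$ at rate
\begin{equation}\label{eq:massaction}
\kappa_{y\to y'}\frac{x!}{(x-y)!}.
\end{equation}
We denote the resulting minimal Markov chain by $X(\cdot)$ and its transition probabilities by $P(x,t|x_0)$. We write $P_x$ and $E_x$ for probability and expectation given $X(0)=x$. The \emph{molecularity} of a CRN is the largest $|y|$ over its complexes, on either side of a reaction. The CRN is \emph{bimolecular} if its molecularity is at most two.

\subsection{Key concepts}

\begin{defn}
A CRN is \emph{robust} if there is a probability distribution $\pi$ such that $P(x,t|x_0)\to\pi(x)$ as $t\to\infty$, for all states $x$ and $x_0$. It \emph{robustly realizes} a distribution $q$ on $\Int_{\geq0}^d$ if, in addition, $q$ equals the marginal $\pi_\Vis$ of $\pi$ on a set $\Vis=\{V_1,\dots,V_d\}$ of \emph{visible} species.
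\end{defn}

The notion of robustness is that of \cite{COAW}. The next definition names the two conditions of our characterization.

\begin{defn}
A nonempty set $\Upsilon\subseteq\Int_{\geq0}^d$ is \emph{admissible} if $v+e_i\in\Upsilon$ whenever $v\in\Upsilon$ and some element of $\Upsilon$ has positive $i$th entry. For an integer $\alpha\geq1$, a distribution $q$ with support $\Upsilon$ \emph{has exponent $\alpha$} if
\[
\inf_{v\in\Upsilon}\,(|v|!)^{\alpha}q(v)>0.
\]
\end{defn}

\section{Main Results}

\subsection{Obstructions to Exact Realization}

Both obstructions come from one fact: if a sequence of reactions leads from $x$ to $x'$, then it also leads from $x+u$ to $x'+u$ for every $u\geq0$.

\begin{prop}\label{prop:necessary}
If a CRN robustly realizes $q$, then the support $\Upsilon$ of $q$ is admissible and $q$ has some exponent $\alpha$. The set $\Upsilon$ does not depend on the rate constants, and $\alpha$ can be chosen independently of them.
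\end{prop}

\begin{proof}
Let $\Gamma$ be the support of $\pi$. Letting $t\to\infty$ in $P(x',t+s|x_0)\geq P(x,t|x_0)P(x',s|x)$ gives
\begin{equation}\label{eq:CK}
\pi(x')\geq\pi(x)P(x',s|x),
\end{equation}
so no reaction leaves $\Gamma$. By robustness, each state of $\Gamma$ is reachable from every state. Hence $\Gamma$ is exactly the set of states reachable from every state, and does not depend on the rate constants.

Suppose that $z\in\Gamma$ and $z(i)>0$, and let $x\in\Gamma$. Since $x$ is reachable from $z-e_i$, the state $x+e_i$ is reachable from $z$. Thus
\begin{equation}\label{eq:upper}
\Gamma+e_i\subseteq\Gamma\quad\text{for every species $i$ present in some state of }\Gamma,
\end{equation}
and the projection $\Upsilon$ of $\Gamma$ is admissible.

For each $f\in\Upsilon_{\min}$ fix $x_f\in\Gamma$ with visible part $f$. For each $i$ as in \eqref{eq:upper}, fix a sequence of reactions from $x_f$ to $x_f+e_i$. Let $\ell$ bound the lengths of these sequences, and let $r$ be the molecularity. Given $v\in\Upsilon$, choose $f\leq v$ in $\Upsilon_{\min}$. By concatenation, at most $\ell|v|$ reactions lead from $x_f$ to a state with visible part $v$. At every state of this path the total jump rate is at most $Q=C(1+|v|)^r$, with $C$ independent of $v$. If $x,x'$ are consecutive states of the path and $\kappa_{\min}$ is the smallest rate constant, then $P(x',1/Q|x)\geq\kappa_{\min}/(eQ)$. By \eqref{eq:CK},
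\[
q(v)\geq\pi(x_f)\left(\frac{\kappa_{\min}}{eC(1+|v|)^r}\right)^{\ell|v|}.
\]
By Stirling's formula, $q$ has exponent $r\ell+1$.
\end{proof}

\subsection{Exact Realization with Robust Networks}

For the converse we first describe an error-free machine, and then a CRN that imitates it. Fix a nonempty upper set $\Upsilon\subseteq\Int_{\geq0}^d$, an integer $\alpha\geq1$, and an element $f_*\in\Upsilon_{\min}$. Put
\[
g=\max\Big\{1,\max_{f\in\Upsilon_{\min}}|f|\Big\},\quad b=d+|\Upsilon_{\min}|+4,\quad B=b^3,\quad\rho=B^{-4},\quad K=150g\alpha,\quad\Lambda=24.
\]
The \emph{instructions} are the symbols $\wait$, $\toss$, $\add_i$ for $1\leq i\leq d$, and $\set_f$ for $f\in\Upsilon_{\min}$. We identify them with the digits $1,\dots,b-2$. A \emph{program} is an infinite sequence $\sigma=(\sigma_1,\sigma_2,\dots)$ of instructions, and it is encoded by
\[
\theta=\sum_{j\geq1}\sigma_jb^{-j}\in\left[\frac1{b-1},\,1-\frac1{b-1}\right].
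\]

\begin{defn}
A \emph{machine} has finitely many \emph{data species} and finitely many \emph{modes}. Each mode $\mu$ has finitely many \emph{rules} and one \emph{default}. A rule is a replacement $y\to y'$ of complexes of data species, with $y\neq0$, together with a positive weight and a next mode. The default is a complex $z_\mu$ of data species, together with a next mode $\mu^+$.

A \emph{configuration} is a mode and a vector of counts of the data species. If some rule of the current mode is enabled, the next \emph{move} applies one such rule. The rule is chosen with probability proportional to \eqref{eq:massaction}, its weight serving as rate constant. Otherwise the next move creates $z_\mu$ and passes to $\mu^+$. A mode without rules is a \emph{pause}.
\end{defn}

\begin{cons}[Program-reading machine]\label{cons:machine}
The data species are $V_1,\dots,V_d$ and eight \emph{token} species $A_{000},\dots,A_{111}$. The total number $a$ of tokens is the \emph{level}. Let $U$ be the number of tokens with first bit $1$, and $H$ the number with second bit $1$. Unless stated otherwise, weights equal $1$ and defaults create nothing. The machine works in rounds of two kinds.

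An \emph{ascending round} begins in a pause called $\up$ and continues as follows.
\begin{itemize}
\item[(U1)] Convert all tokens to $A_{000}$, one at a time. Then, as long as an $A_{000}$ remains, apply $A_{000}\to A_{110}$ (weight $\theta/(1-\theta)$) or $A_{000}\to A_{100}$ (weight $1$), passing through a pause after each application.
\item[(U2)] While $U$ is a positive multiple of $B$, replace $(U,H)$ by $(U/B,\lfloor H/b^2\rfloor)$. If at least one replacement was made, $U=1$, and $H\bmod b\in\{1,\dots,b-2\}$, then the round \emph{reads} the instruction $H\bmod b$. Otherwise it reads $\wait$.
\item[(U3)] Execute the instruction that was read.
\item[(U4)] Enter a pause whose default creates $A_{000}$ and leads to $\up$.
\end{itemize}
A \emph{descending round} begins in a pause called $\down$ and continues as follows.
\begin{itemize}
\item[(D1)] Execute $\set_{f_*}$.
\item[(D2)] Enter a mode with a rule $A\to0$, leading to $\down$, for each token species $A$. Its default leads to $\up$.
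\end{itemize}
Instructions are executed as follows, with separate modes for (U3) and (D1).
\begin{itemize}
\item $\wait$ does nothing, and $\add_i$ is a pause whose default creates $V_i$.
\item $\toss$ is a mode with two rules $A\to A$ for each token species $A$. One has weight $\rho$ and leads to (U4). The other has weight $1-\rho$ and leads to $\down$, which ends the round. The default leads to (U4).
\item $\set_f$ starts with a pause whose default creates the complex $f=\sum_if(i)V_i$. This is followed by a mode with the rules $f+V_i\to f$, $1\leq i\leq d$, each of which returns to that mode through a pause. The default of that mode ends the instruction.
\end{itemize}
Each test and each replacement in (U2) is performed by a \emph{sweep}. A sweep first sets the third bit of every token to $0$, and then changes these bits to $1$ one token at a time. Each half ends with a default. During the second half, the mode counts modulo $B$ the first bits and the second bits equal to $1$, and records whether zero, one, or more such first bits were seen. This suffices for the tests. For a replacement, the sweep keeps every $B$th first bit equal to $1$ and every $b^2$th second bit equal to $1$, and erases the others.\fin
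\end{cons}

An execution of $\set_f$ from beginning to end leaves the visible counts equal to $f$, whatever they were before. Also, no move takes the visible counts out of $\Upsilon$.

\begin{cons}[Universal network]\label{cons:network}
Define the CRN $\Univ(\Upsilon,\alpha,\sigma)$ as follows.
\begin{itemize}
\item The species are the data species of Construction~\ref{cons:machine}, the \emph{precursors} $P_1,\dots,P_{2K}$, and the \emph{leaders} $L_{\mu,j}$, where $\mu$ is a mode and $j\in\{0,\dots,2K-1\}$ is called the \emph{timer}.
\item The reactions are listed below, where $S$ ranges over all species. We use the abbreviations $L_{\mu,2K}=L_{\mu^+,0}+z_\mu$, $P_0=0$, and $P_{2K+1}=L_{\down,0}$.
\begin{align}
L_{\mu,0}+y&\xrightarrow{\ \kappa\ }L_{\mu',0}+y'&&\text{for each rule $y\to y'$ of $\mu$, of weight $\kappa$ and next mode $\mu'$},\tag{R1}\\
L_{\mu,j}&\xrightarrow{\ 1\ }L_{\mu,j+1}&&\text{for }0\leq j<2K,\tag{R2}\\
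L_{\mu,j}+S&\xrightarrow{\ \Lambda\ }L_{\mu,j-1}+S&&\text{for odd }j,\tag{R3}\\
L_{\mu,j}+y&\xrightarrow{\ \Lambda\ }L_{\mu,0}+y&&\text{for $0<j<2K$ and each rule $y\to y'$ of $\mu$},\tag{R4}\\
L+L'&\xrightarrow{\ \Lambda\ }L_{\down,0}&&\text{for each ordered pair $(L,L')$ of leader species},\tag{R5}\\
P_j&\xrightarrow{\ 1\ }P_{j+1}&&\text{for }0\leq j\leq2K,\tag{R6}\\
P_j+S&\xrightarrow{\ \Lambda\ }S&&\text{for }1\leq j\leq2K.\tag{R7}
\end{align}
In (R5) we allow $L=L'$. If a reaction is listed more than once, its rate constants are added.\fin
\end{itemize}
\end{cons}

\begin{rmk}\label{rmk:one}
The program enters only through the rate constant $\theta/(1-\theta)$ of one reaction of type (R1). All other rate constants are fixed rational numbers. The molecularity is $2+\max_{f\in\Upsilon_{\min}}|f|$, so the network is bimolecular when $\Upsilon=\Int_{\geq0}^d$.\fin
\end{rmk}

\begin{rmk}
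Informally, the network behaves as follows. A single leader climbs through the levels and executes $\sigma_j$ at level $B^j$, until a $\toss$ sends it back down. Climbing from $B^j$ to $B^{j+1}$ takes time of order $B^{3j}$, and descending is much faster. Many $\toss$ instructions in a row make the following levels so rarely visited that the visible counts can be rearranged there at negligible cost. Repeated $\wait$ instructions then give the new counts a chosen weight. The leader makes errors and new leaders keep appearing, but both events become rare when many molecules are present.\fin
\end{rmk}

\begin{thm}\label{thm:program}
Let $\Upsilon\subseteq\Int_{\geq0}^d$ be a nonempty upper set, and let $q$ be a distribution with support $\Upsilon$ and exponent $\alpha$. Then there is a program $\sigma$ such that $\Univ(\Upsilon,\alpha,\sigma)$ robustly realizes $q$ on $\{V_1,\dots,V_d\}$.
\end{thm}

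Theorem~\ref{thm:program} is proved in the Appendix. It yields the characterization.

\begin{thm}\label{thm:main}
A distribution $q$ on $\Int_{\geq0}^d$ is robustly realized by some CRN if and only if its support is admissible and it has some exponent $\alpha$. If, in addition, $q$ has full support, then the CRN can be chosen bimolecular.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, delete the coordinates that vanish on the support. If any coordinates remain, the support becomes an upper set and Theorem~\ref{thm:program} applies. For each deleted coordinate $i$, add a species $V_i$ that takes part only in the reaction $V_i\to0$. Its count is independent of the others and is eventually $0$. The last statement follows from Remark~\ref{rmk:one}.
\end{proof}

\subsection{Universal Approximation with One Bimolecular Network}

\begin{thm}\label{thm:bimolecular}
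For each $d\geq1$ there is a bimolecular CRN, with all rate constants but one fixed, that has the following property. For every distribution $q$ on $\Int_{\geq0}^d$ and every $\varepsilon>0$, some value of the remaining rate constant makes the CRN robust with $\sum_v|\pi_\Vis(v)-q(v)|<\varepsilon$. In particular, robust bimolecular CRNs are universally approximating in the sense of \cite{COAW}.
\end{thm}

\begin{proof}
Assume $\varepsilon<1$, and let $q'(v)=(1-\varepsilon/3)q(v)+(\varepsilon/3)e^{-d}/v!$. Then $\sum_v|q'(v)-q(v)|<\varepsilon$. Since $v!\leq|v|!$, the distribution $q'$ has full support and exponent $1$. By Theorem~\ref{thm:program}, it is robustly realized by $\Univ(\Int_{\geq0}^d,1,\sigma)$ for some $\sigma$.
\end{proof}

\section{Sharpness of the constructions}\label{sec:sharp}

Construction~\ref{cons:network} depends on the support and on the exponent. Both dependencies are necessary.

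\begin{prop}
A nonempty family of distributions can be robustly realized with one set of reactions and one set of visible species, by varying only rate constants, if and only if its members have a common admissible support and a common exponent. In that case it is enough to vary one rate constant.
\end{prop}

\begin{proof}
Necessity is the last sentence of Proposition~\ref{prop:necessary}. Sufficiency follows from the proof of Theorem~\ref{thm:main} and Remark~\ref{rmk:one}.
\end{proof}

Nor can bimolecular networks cover all admissible supports.

\begin{prop}\label{prop:order}
Let $d=1$. A CRN that robustly realizes a distribution with support $\{f,f+1,\dots\}$ has molecularity at least $f+1$.
\end{prop}

\begin{proof}
The states in the support $\Gamma$ of $\pi$ are mutually reachable, so some reaction enabled in $\Gamma$ decreases the count of $V_1$. Suppose its reactants contain at most $f$ copies of $V_1$. By \eqref{eq:upper}, we can add hidden molecules to a state of $\Gamma$ with $f$ copies of $V_1$ until this reaction is enabled, without leaving $\Gamma$. The reaction then leaves $\Gamma$, which is impossible.
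\end{proof}

For these supports our molecularity is $f+2$, within one of the lower bound. We do not determine the least possible molecularity for every support. In dimension one, the only support for which the bimolecular question remains undecided is $\{1,2,\dots\}$.

\begin{thebibliography}{99}
\bibitem{AD} S.~Aaronson and A.~Drucker. Advice coins for classical and quantum computation. arXiv:1101.5355, 2011.
\bibitem{ACK} D.~F.~Anderson, G.~Craciun, and T.~G.~Kurtz. Product-form stationary distributions for deficiency zero chemical reaction networks. \emph{Bull. Math. Biol.}, 72:1947--1970, 2010.
\bibitem{AADFP} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J.~Fischer, and R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distrib. Comput.}, 18:235--253, 2006.
\bibitem{COAW} D.~Cappelletti, A.~Ortiz-Mu\~noz, D.~F.~Anderson, and E.~Winfree. Stochastic chemical reaction networks for robustly approximating arbitrary probability distributions. \emph{Theoret. Comput. Sci.}, 801:64--95, 2020. arXiv:1810.02854.
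\bibitem{CKL} L.~Cardelli, M.~Kwiatkowska, and L.~Laurenti. Programming discrete distributions with chemical reaction networks. \emph{Nat. Comput.}, 17:131--145, 2018.
\bibitem{CDS} R.~Cummings, D.~Doty, and D.~Soloveichik. Probability 1 computation with chemical reaction networks. \emph{Nat. Comput.}, 15:245--261, 2016.
\bibitem{Norris} J.~R.~Norris. \emph{Markov Chains}. Cambridge University Press, 1997.
\bibitem{OK} T.~Ord and T.~D.~Kieu. Using biased coins as oracles. arXiv:cs/0401019, 2004.
\bibitem{Plesa} T.~Plesa. Stochastic approximations of higher-molecular by bi-molecular reactions. \emph{J. Math. Biol.}, 86, 2023.
\bibitem{PSOB} T.~Plesa, G.-B.~Stan, T.~E.~Ouldridge, and W.~Bae. Robust control of biochemical reaction networks via stochastic morphing. arXiv:1908.10779, 2019.
\bibitem{SCWB} D.~Soloveichik, M.~Cook, E.~Winfree, and J.~Bruck. Computation with finite stochastic chemical reaction networks. \emph{Nat. Comput.}, 7:615--633, 2008.
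\bibitem{XHW} C.~Xu, M.~C.~Hansen, and C.~Wiuf. The asymptotic tails of limit distributions of continuous time Markov chains. arXiv:2007.11390, 2020.
\end{thebibliography}

\newpage
\begin{center}{\bfseries\Large Appendix}\end{center}
\appendix

\section{Proofs and estimates}

This appendix proves Theorem~\ref{thm:program}. We first show that the network is robust, and estimate the time it spends in each state between visits to a reference state. We then show that extending a program can add almost exactly a point mass to the visible marginal of this measure. Infinitely many extensions produce a multiple of $q$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $\Upsilon$ and $\alpha$, but \emph{never on the program}. We write $V$ for the vector of visible counts and $D=a+|V|$ for the \emph{data count}. The \emph{size} of a state $x$ is $|x|$. \emph{Epoch $j$} consists of the levels $B^j\leq a<B^{j+1}$, with level $0$ included in epoch $0$. Let $\nu(j)$ be the number of $\toss$ instructions among $\sigma_1,\dots,\sigma_j$, and put
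\[
w_j=B^{3j}\rho^{\nu(j)},\qquad W=\sum_{j\geq0}w_j\geq1.
\]
Thus $w_j=w_{j-1}/B$ if $\sigma_j=\toss$, and $w_j=B^3w_{j-1}$ otherwise. We only consider programs with $W<\infty$.

\subsection{Analysis of Construction~\ref{cons:machine}}

A round is \emph{fresh} if it is performed from its first mode. An \emph{ascent} is a maximal sequence of consecutive ascending rounds, and a \emph{descent} is defined likewise. A \emph{deposit} is a default that creates visible molecules. Each round contains at most one deposit, of at most $g$ molecules, and only its last move can change the level. The \emph{home} configuration has mode $\up$, no tokens, and $V=f_*$.

\begin{alem}\label{lem:machine}
The machine has the following properties.
\begin{enumerate}
\item[(i)] From any configuration, the current round ends within $C(D+1)^2$ moves, of which at most $C(D+1)$ are defaults. A descending round ends within $C(|V|+1)$ moves.
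\item[(ii)] A fresh ascending round reads $\wait$ unless its level is $B^j$ with $j\geq1$. At level $B^j$ it \emph{misreads}, that is, reads an instruction other than $\sigma_j$, with probability at most $p_j=2\exp(-2b^{j-2})$.
\item[(iii)] From any configuration in an ascending round of epoch $i$, the ascent reaches epoch $j\geq i$ with probability at most $CB^{4i}\rho^{\nu(j)}$. If the mode is $\up$, this probability is at least $c\rho^{\nu(j)}$.
\end{enumerate}
\end{alem}

\begin{proof}
(i) A sweep has at most $2a$ rule moves and two defaults. All sweeps after the current one are performed correctly, so (U2) takes $O(\log(a+2))$ sweeps. Step (U1) takes $O(a+1)$ moves, and an instruction takes $O(|V|+1)$ moves.

(ii) After (U1) we have $U=a$, and $H$ is binomial with parameters $a$ and $\theta$. The first claim follows from (U2). If $a=B^j$, the loop replaces $H$ by $\lfloor H/b^{2j}\rfloor$. The integer part of $\theta b^j$ is congruent to $\sigma_j$ modulo $b$, and $\theta b^j$ is at distance more than $1/b$ from the integers. A misreading therefore requires $|H-\theta B^j|\geq b^{2j-1}$. By Hoeffding's inequality this has probability at most $2\exp(-2b^{4j-2}/B^j)=p_j$.

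(iii) Let $\gamma_k$ be the probability that a fresh ascending round at level $B^k$ is followed by an ascending round. Then $\gamma_k\geq\rho$ and $|\gamma_k-\rho^{\nu(k)-\nu(k-1)}|\leq p_k$. Since $\sum_kp_k<\infty$, any product of distinct ratios $\gamma_k/\rho^{\nu(k)-\nu(k-1)}$ lies between $c$ and $C$. Fresh rounds at other levels never end an ascent. So the probability in question is at most $\prod_{i<k<j}\gamma_k\leq C\rho^{\nu(j)-\nu(i)}$, and $\rho^{-\nu(i)}\leq B^{4i}$. From the mode $\up$ it is at least $\prod_{1\leq k<j}\gamma_k\geq c\rho^{\nu(j)}$.
\end{proof}

\subsection{Analysis of Construction~\ref{cons:network}}

Reactions (R2) and (R6) are called \emph{ticks}, and (R2) with $j=2K-1$ is a \emph{time-out}. Only ticks increase the size. They do so by at most $g$, and their total rate is at most $1+|x|$. Hence the chain is non-explosive. Once a leader is present, there is always at least one.

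A leader is \emph{contested} if another leader is present or a rule of its mode is enabled. A \emph{fault} is a time-out of a contested leader, or the creation of a leader from $P_{2K}$. As long as there is one leader and no fault occurs, the mode of the leader and the data follow the machine. Indeed, they change only through (R1), which chooses among the rules with the correct probabilities, and through time-outs when no rule is enabled.

A \emph{run} starts in a state with exactly one leader. It ends at the first fault or the first move into the home configuration, whichever comes first.

\begin{alem}\label{lem:wait}
From a state with one leader and any number of precursors, the expected time until the next move or fault is at most $C$ if a rule is enabled, and at most $C(D+1)$ otherwise.
\end{alem}

\begin{proof}
If a rule is enabled, a positive timer is reset at rate at least $\Lambda$. At timer $0$, a rule is applied at rate at least $\rho$, while the timer advances at rate $1$. So a move or fault occurs within one time unit with probability at least $c$.

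Suppose no rule is enabled. With probability $e^{-2}$ no precursor is created during $[0,2]$. When $n$ precursors are present, they are destroyed at total rate at least $\Lambda n^2$, and $\sum_n(\Lambda n^2)^{-1}<1/2$. So with probability at least $c$, either a move or fault occurs by time $1$, or there are no precursors during $[1,2]$. In the latter case, the timer reaches its next even value (possibly $2K$) by time $2$ with probability at least $c/(D+1)$. Until the next move or fault, the timer never falls below an even value it has reached. Hence $K$ such successes are enough.
\end{proof}

\begin{alem}\label{lem:run}
Consider a run with initial data count $N-1$.
\begin{enumerate}
\item[(i)] The expected time in ascending rounds of epoch $j$ is at most $CN^6w_j$.
\item[(ii)] The expected time in descending rounds of epochs $j\geq s$ is at most $CN^6WB^{-s}$.
\item[(iii)] The expected time with data count $n-1$ is at most $Cn^3$, regardless of $N$.
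\end{enumerate}
In particular, the expected length of the run is at most $CN^6W$.
\end{alem}

\begin{proof}
By Lemmas~\ref{lem:machine}(i) and \ref{lem:wait}, the rest of any round takes expected time at most $C(D+1)^2$. For a descending round the bound is $C(|V|+1)(D+1)$.

All rounds after the first are fresh, and a descent that contains a fresh round ends at home. So, apart from a possible first descending round at level $0$, a run consists of at most one ascent followed by at most one descent. In particular it has at most three rounds at each level. Data count $n-1$ occurs only at levels below $n$. Applying the bound above from its first occurrence in each round gives (iii).

The initial epoch $i$ satisfies $B^i\leq N$. By Lemma~\ref{lem:machine}(iii), the highest epoch of the run is at least $j$ with probability at most $CN^4\rho^{\nu(j)}$, for each $j\geq i$. By Lemma~\ref{lem:machine}(ii), in ascending rounds of epoch $j$ we have
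\begin{equation}\label{eq:Vrun}
|V|\leq N+g(j+1).
\end{equation}
So each of these at most $B^{j+1}$ rounds takes expected time at most $CN^2B^{2j}$, which gives (i).

In a descent that begins in epoch $j$, the first two rounds take expected time at most $CN^2B^{2j}$. Each later round starts with $V=f_*$ and takes expected time at most $CB^j$. Such descents therefore contribute at most $CN^6B^{2j}\rho^{\nu(j)}=CN^6w_jB^{-j}$. Summing over $j\geq s$ gives (ii).
\end{proof}

We now control faults. A state is \emph{calm} if it has no precursors and exactly one leader, which is uncontested or has timer $0$. No fault can occur from a calm state. Let $R(x)$ be the number of molecules of $x$ that are not tokens.

For $\lambda\geq2$, give each molecule $P_j$ the weight $2\lambda^{j-1}$. Give a contested leader the weight $\lambda^k$ if its timer is $2k$, and $2\lambda^k$ if its timer is $2k+1$. For a state $x$ with $\ell\geq1$ leaders, let $\Phi_\lambda(x)$ be $2^{\ell-1}$ times the product of the weights of its precursors and contested leaders. Then
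\begin{equation}\label{eq:Phi}
1\leq\Phi_\lambda(x)\leq\lambda^{2KR(x)}.
\end{equation}
Let $J_t$ and $F_t$ count the ticks and the faults up to time $t$. Let $T$ be the first time the state is calm, and $T_\lambda$ the first time it is calm or has size less than $\lambda$. A non-calm state with a leader has size at least $2$, so $T_2=T$.

\begin{alem}\label{lem:super}
For every state $x$ with a leader and every $\lambda\geq2$,
\[
E_x\big[e^{T_\lambda}\,2^{J_{T_\lambda}}\,\lambda^{KF_{T_\lambda}}\big]\leq\Phi_\lambda(x).
\]
\end{alem}

\begin{proof}
Let $\Psi_t=e^t2^{J_t}\lambda^{KF_t}\Phi_\lambda(X(t))$. By Dynkin's formula and Fatou's lemma, it suffices to show that $\Psi$ has non-positive drift at each non-calm state with $\ell\geq1$ leaders and size $N\geq\lambda$.

Reactions (R1) leave $\Psi$ unchanged, because the acting leader has timer $0$ and any other leader stays contested. Reactions (R3), (R4), (R5), and (R7) do not increase $\Psi$. A tick multiplies $\lambda^{KF}\Phi_\lambda$ by at most the following factors:
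\begin{itemize}
\item $2$ for the creation of $P_1$, and $\lambda$ for $P_j\to P_{j+1}$ with $1\leq j<2K$;
\item $\lambda^K\cdot2\cdot2\lambda^{K-1}/(2\lambda^{2K-1})=2$ for the creation of a leader, where the factor $2\lambda^{K-1}$ allows for an existing leader becoming contested;
\item $1$ for an uncontested leader, and $2$ for a contested leader with even timer;
\item $\lambda/2$ for a contested leader with odd timer, time-outs included.
\end{itemize}
Call a molecule \emph{excited} if it is a precursor or a contested leader with odd timer. At rate $\Lambda(N-1)$, an excited molecule undergoes (R7) or (R3), which divides $\Psi$ by at least $2$. Its contribution to the drift, divided by $\Psi$, is thus at most
\[
2\lambda-12(N-1)\leq-4N\leq-8.
\]
The factor $e^t$, the creation of $P_1$, and the ticks of the leaders that are not excited contribute at most $4+3\ell$ in total.

If $\ell\geq2$, reactions (R5) have total rate $\Lambda\ell(\ell-1)$ and contribute at most $-12\ell$, which is enough. If $\ell=1$, then $4+3\ell=7$, and one excited molecule is enough. In the remaining case the only leader is contested and has a positive even timer. Then (R4) contributes at most $-12$.
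\end{proof}

An \emph{excursion} starts with a jump from a calm state to a non-calm state, and ends at the next calm state. The first jump creates $P_1$ or takes a contested timer from $0$ to $1$. So excursions start at rate at most $2$, and $\Phi_\lambda=2$ after the first jump. An excursion is \emph{exceptional} if it contains a fault or a move into the home configuration, possibly as its last jump. Its \emph{cost} $Y$ is its duration plus the largest size that occurs in it, both endpoints included.

\begin{alem}\label{lem:excursion}
An excursion from a calm state of size $N$ is exceptional with probability at most $CN^{-K}$. Moreover, $E[Y^{12};\text{exceptional}]\leq CN^{12-K/2}$.
\end{alem}

\begin{proof}
Start the clock just after the first jump. Lemma~\ref{lem:super} with $\lambda=2$ gives $E[e^T2^{J_T}]\leq2$. Since $Y\leq T+N+1+gJ_T$, we get $E[Y^{24}]\leq CN^{24}$. The second claim thus follows from the first by the Cauchy--Schwarz inequality.

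For the first claim we may assume $N\geq2g+6$. The number of leaders whose mode is not a pause is initially at most one, and it increases only at time-outs. It decreases whenever a data molecule is removed, because every such rule leads to a pause. So at most $J_T+1$ data molecules are removed. If $J_T\leq N/2-3$, the data count therefore stays above $N/2>g$. In that case home is not visited and $T_{N/2}=T$. By Markov's inequality and Lemma~\ref{lem:super} with $\lambda=2$ and $\lambda=N/2$, the probability of an exceptional excursion is at most $2\cdot2^{3-N/2}+2(N/2)^{-K}$.
\end{proof}

Let $o$ be the calm state $L_{\up,0}+f_*$, and let $\tau$ be the time of the first jump into $o$. A \emph{cycle} is the path from $o$ up to time $\tau$.

Starting from a calm state, we cut the path into \emph{stages}. A stage consists of a run, followed by a \emph{recovery} that lasts until the state is calm and may have length zero. If the run ends during an excursion, that excursion is exceptional, and its cost is the \emph{cost of the stage}. Otherwise the run ends with a jump from a calm state to $o$, and we define the cost to be $|o|$. The cost bounds the length of the recovery, the size during the recovery, and the initial size of the next stage. Let $Y_i$ be the cost of stage $i$, and let $M$ be the number of stages begun before $\tau$.

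\begin{aprop}\label{prop:robust}
The CRN $\Univ(\Upsilon,\alpha,\sigma)$ is robust. Moreover, for every calm state $x$,
\begin{equation}\label{eq:stages}
E_x\sum_{i=1}^MY_i^{12}\leq C,\qquad E_x[\tau]\leq CW|x|^6,
\end{equation}
and the expected number of excursions from calm states of size $N$ begun before $\tau$ is at most $CN^3$.
\end{aprop}

\begin{proof}
By Lemma~\ref{lem:run}(iii), a stage has on average at most $CN^3$ excursions from calm states of size $N$. Hence, by Lemma~\ref{lem:excursion},
\[
E_x[Y_1^{12}]\leq|o|^{12}+C\sum_{N\geq1}N^{15-K/2}\leq C,
\]
uniformly in the calm state $x$. So for a suitable constant $C_0$, each stage ends in a state of size at most $C_0$ with probability at least $1/2$.

From each of the finitely many calm states of size at most $C_0$, some run through calm states ends at $o$. To obtain it, follow the machine, creating no precursors and advancing the timer only when the leader is uncontested. If a fresh ascending round at a level $B^j$, $j\geq1$, is reached, let (U1) produce a value of $H$ for which $\toss$ is read, and let the toss start a descent. These paths have probability at least $c$, since $\theta$ lies in a fixed compact subinterval of $(0,1)$. So, whatever the past, one of the next two stages ends at $o$ with probability at least $c$. Thus $E_x[M]\leq C$.

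The event $\{M\geq i\}$ is determined at the start of stage $i$. Summing the one-stage bounds gives the first part of \eqref{eq:stages} and the bound on excursions. By Lemma~\ref{lem:run},
\[
E_x[\tau]\leq CW|x|^6+E_x\sum_{i=1}^M(Y_i+CWY_i^6)\leq CW|x|^6.
\]

From any state with a leader, a calm state is reached almost surely by Lemma~\ref{lem:super}. While there is no leader the data do not change, precursors are created at rate $1$, and $n$ precursors are destroyed at total rate at least $\Lambda n(n-1)$. So the chain keeps returning to the finitely many states with these data and at most one precursor, until a leader appears. From each of them a leader is created with positive probability, so one appears almost surely. Thus $o$ is reached almost surely from every state, and it is positive recurrent. Robustness follows from the convergence theorem for positive recurrent chains \cite[Chapter~3]{Norris}.
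\end{proof}

\subsection{Bounds for the occupation measure}

Let $m(x)$ be the expected time spent at $x$ during a cycle, and let $m_\Vis$ be the visible marginal of $m$. The total mass of $m$ is $E_o[\tau]\leq CW$, and the limit distribution is $\pi=m/E_o[\tau]$. No reaction takes $V$ out of $\Upsilon$, so $m_\Vis$ vanishes outside $\Upsilon$. Superscripts on $m$, $w_j$, and $W$ will indicate the program.

\begin{alem}\label{lem:levels}
There is $j_0$, independent of the program, such that for all $s\geq1$ and $j\geq j_0$,
\[
m(a\geq B^s)\leq C\Big(WB^{-s}+\sum_{i\geq s}w_i\Big),\qquad m(a\geq B^j)\geq cw_j.
\]
\end{alem}

\begin{proof}
For the upper bound, sum Lemma~\ref{lem:run}(i) and (ii) over the runs of a cycle, using \eqref{eq:stages} to bound their initial sizes. A recovery that visits a level $a\geq B^s$ has cost $Y_i\geq B^s$, so its length is at most $B^{-s}Y_i^2$. Recoveries therefore contribute at most $CB^{-s}$.

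For the lower bound, fix a path through calm states from $o$ to a state $x$ with mode $\up$, timer $0$, and level $B^{j_0}$. We can take $H=0$ in every round and avoid returning to $o$. The probability of this path has a positive lower bound that depends on $j_0$ but not on the program. It suffices to bound from below the time that a run from $x$ spends at levels $a\geq B^j$.

If this run ends with a fault, extend its sequence of moves by an independent copy of the machine, started from the configuration just before the fault. The extended sequence has the law of the machine. By Lemma~\ref{lem:machine}(iii), its first ascent reaches level $B^{j+1}$ with probability at least $c\rho^{\nu(j)}$. Given that a fault interrupts this ascent at a level $a<B^{j+1}$, the conditional probability of reaching $B^{j+1}$ is at most $Ca^4\rho^{\nu(j)}$. Here $B^{j_0}\leq a\leq Y_1$. Hence the run itself reaches level $B^{j+1}$ with probability at least
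\[
\rho^{\nu(j)}\big(c-CE_x[Y_1^4;Y_1\geq B^{j_0}]\big)\geq\rho^{\nu(j)}\big(c-CB^{-8j_0}\big),
\]
where $c$ and $C$ do not depend on $j_0$. Fix $j_0\geq1$ so that the last factor is positive. A run that crosses epoch $j$ passes through at least $B^{2j}$ pauses there, by (U1). So the expected number of its time-outs at levels $a\geq B^j$ is at least $cB^{2j}\rho^{\nu(j)}$.

At these levels, a timer equal to $2K-1$ times out at rate $1$ and undergoes (R3) at rate at least $B^j$. So the expected number of reactions (R3) at these levels is at least $cw_j$. Each of them undoes a distinct tick of the timer made at the same level. The timer ticks at rate $1$, so the expected time at these levels is at least $cw_j$.
\end{proof}

\begin{alem}\label{lem:continuity}
Suppose that $\sigma^k\to\sigma$ digit by digit and $\sup_kW^k<\infty$. Then $W<\infty$, and for all $v$ and $s$,
\[
m^k(V=v,\ a<B^s)\longrightarrow m(V=v,\ a<B^s).
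\]
\end{alem}

\begin{proof}
Fatou's lemma gives $W<\infty$, and the encodings satisfy $\theta^k\to\theta$. The class $\Gamma$ of states reachable from $o$ does not depend on the program. For $x,x'\in\Gamma$, the ratio $\pi(x')/\pi(x)$ is the total jump rate at $x$ times the expected time at $x'$ between successive visits to $x$. It is therefore a sum, over finite paths, of non-negative continuous functions of $\theta$. By Fatou's lemma, $\liminf_k\pi^k(x')/\pi^k(x)\geq\pi(x')/\pi(x)$. Exchanging $x$ and $x'$ shows that the ratios converge. The total jump rate at $o$ is $2$, so $m(x)=\pi(x)/(2\pi(o))$, and $m^k(x)\to m(x)$ for every $x$.

The total number $n$ of leaders and precursors increases by one at rate $1$, and decreases by one at rate at least $n-1$. A cycle has as many steps from $n$ to $n+1$ as from $n+1$ to $n$. By induction, the states in which this number is $n+1$ have $m^k$-mass at most $CW^k/n!$. Only finitely many of them have $V=v$ and $a<B^s$, so dominated convergence concludes the proof.
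\end{proof}

The next lemma is the key estimate. It shows that errors cannot produce a tail as heavy as $(|v|!)^{-\alpha}$.

\begin{alem}\label{lem:tail}
There is $n_0$, independent of the program, with the following property. If $\sigma$ contains at most $G$ instructions of type $\add$, then
\[
(|v|!)^\alpha\,m_\Vis(v)\leq\frac{CW^2}{|v|}\qquad\text{whenever }|v|\geq42g\max\{G,n_0\}.
\]
\end{alem}

\begin{proof}
Let $n\geq\max\{G,n_0\}$, where $n_0>g+1$ is large. We prove that
\begin{equation}\label{eq:tail}
m(|V|\geq42gn)\leq CW^2n^{-Kn/3}.
\end{equation}
This suffices, because $K/3=50g\alpha$, while $(|v|!)^\alpha\leq n^{49g\alpha n}$ for $|v|<42g(n+1)$ and $n$ large.

\smallskip
\emph{Step 1: many faults are unlikely.} A \emph{window} is a maximal time interval on which $R(X)\geq n$. During a window the size is at least $n$ and $o$ is not visited. For a chain started inside a window, let $F$ be the number of faults before the window ends.

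Consider an excursion that starts in the window from a calm state of size $N$. Let $F'$ count its faults before the window ends. Lemma~\ref{lem:super} with $\lambda=n$ gives $E[n^{KF'}]\leq2$. By Lemma~\ref{lem:excursion} and the Cauchy--Schwarz inequality,
\[
E[n^{KF'/2};F'\geq1]\leq CN^{-K/2}.
\]
Let $\varphi_k<\infty$ be the supremum of $E_x[n^{K\min\{F,k\}/2}]$ over calm states with $R(x)\geq n$. Decompose according to the first excursion with $F'\geq1$, and apply the strong Markov property at its end. Proposition~\ref{prop:robust} gives
\[
\varphi_k\leq1+\varphi_k\sum_{N\geq n}CN^{3-K/2}\leq1+\frac{\varphi_k}2
\]
if $n_0$ is large. Letting $k\to\infty$, we obtain $E_x[n^{KF/2}]\leq2$ for these calm states.

A window of a cycle opens at a state $x$ with $R(x)\leq2n$. Apply Lemma~\ref{lem:super} until the state is calm, and the preceding bound afterwards. With \eqref{eq:Phi}, this gives
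\[
E_x[n^{KF/2}]\leq2\Phi_n(x)^{1/2}\leq2n^{2Kn},\qquad\text{so}\qquad P_x(F\geq6n)\leq2n^{-Kn}.
\]
Windows are opened by ticks from states with $R<n$, hence at rate at most $n$. Let $\zeta_1$ be the first time at which some window has accumulated $6n$ faults. Then
\begin{equation}\label{eq:zeta1}
P_o(\zeta_1<\tau)\leq CWn^{1-Kn}.
\end{equation}

\smallskip
\emph{Step 2: late misreadings are unlikely.} Consider the ascending rounds at levels $B^j$, $j>n$, that are begun by a time-out of a lone leader and finished without a fault. Let $\zeta_2$ be the first time at which such a round ends with $|V|\leq43gn$, having misread. A lone leader times out at rate at most $1$, so on average at most $CW$ rounds are begun in this way during a cycle. If the round ending at $\zeta_2$ has level $B^j$, then $D(\zeta_2)\leq CB^j$. Hence, by Lemma~\ref{lem:machine}(ii),
\begin{equation}\label{eq:zeta2}
E_o[(1+D(\zeta_2))^6;\zeta_2<\tau]\leq CW\sum_{j>n}B^{6j}p_j\leq CWn^{-Kn}.
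\end{equation}

\smallskip
\emph{Step 3: before $\min\{\zeta_1,\zeta_2\}$ we have $|V|<42gn$.} Suppose that $|V|$ first reaches $42gn$ or more at a time $t<\min\{\zeta_1,\zeta_2\}$. Let $t_0$ be the last earlier time at which $|V|$ jumps from below $n$ to at least $n$. Then $|V(t_0)|<2n$, and $n\leq|V|\leq43gn$ on $[t_0,t]$. This interval lies in one window, which has $k<6n$ faults up to time $t$.

Only faults increase the number of leaders. So the times in $[t_0,t]$ with one leader form at most $k+1$ \emph{stretches} without faults, on each of which the machine is followed. Every time-out in $(t_0,t]$ is a fault or a move in a stretch. No $\set$ instruction is executed from beginning to end within a stretch, since that would give $|V|\leq g<n$.

We first count removals of tokens in $(t_0,t]$. Each removal takes a leader out of the mode (D2). There are at most $2n+k$ leaders at time $t_0$. Afterwards, (D2) is entered at most $k$ times through faults, and at most once in each stretch. So there are at most $2n+3k+1$ removals.

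We now count deposits in $(t_0,t]$. At most $k$ are faults, and at most $2(k+1)$ belong to the first or last round of a stretch. Every other deposit belongs to a round that is begun and finished within a stretch. That round executes no $\set$, so it is an ascending round that executes an $\add$. Since $t<\zeta_2$, its level lies in the set
\[
\{B^j:\ 1\leq j\leq n,\text{ or $\sigma_j$ is of type $\add$}\},
\]
which has at most $2n$ elements. The round ends by raising its level $a$ to $a+1$. Between two steps from $a$ to $a+1$, there is a removal that takes the level from $a+1$ to $a$. So there are at most $2n+(2n+3k+1)$ such rounds.

In total there are at most $6k+4n+3<40n$ deposits. Hence $|V(t)|<2n+40gn\leq42gn$, a contradiction.

\smallskip
\emph{Step 4: the remaining time.} By Step 3, the left side of \eqref{eq:tail} is at most the sum of $E_o[\tau-\zeta;\zeta<\tau]$ over $\zeta\in\{\zeta_1,\zeta_2\}$.

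If $\zeta$ occurs strictly before the end of a run, the rest of that run has expected length at most $CW(1+D(\zeta))^6$ by Lemma~\ref{lem:run}. This cannot happen for $\zeta_1$, which is the time of a fault. For $\zeta_2$ it contributes at most $CW^2n^{-Kn}$ by \eqref{eq:zeta2}.

Let $\mathcal E_i$ be the event that $\zeta<\tau$ and the jump at time $\zeta$ belongs to stage $i$. These events are disjoint, and $\mathcal E_i$ is determined at the end of stage $i$ and implies $i\leq M$. By \eqref{eq:stages} and the Cauchy--Schwarz inequality, the recovery of that stage and the rest of the cycle contribute at most
\[
\sum_iE_o[Y_i+CWY_i^6;\mathcal E_i]\leq CW\Big(E_o\sum_{i=1}^MY_i^{12}\Big)^{1/2}P_o(\zeta<\tau)^{1/2}\leq CW\,P_o(\zeta<\tau)^{1/2}.
\]
Now \eqref{eq:zeta1} and \eqref{eq:zeta2} give \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:program}}

Put $\omega(v)=(|v|!)^{-\alpha}$, which is summable over $\Int_{\geq0}^d$, and let $\|h\|_\omega=\sup_v|h(v)|/\omega(v)$. Call a program \emph{finite} if all but finitely many of its instructions are $\toss$. A finite program has $W<\infty$, and $\|m_\Vis\|_\omega<\infty$ by Lemma~\ref{lem:tail}.

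\begin{alem}\label{lem:pointmass}
There is $c_*>0$, depending only on $\Upsilon$ and $\alpha$, with the following property. Let $\sigma$ be a finite program, $v\in\Upsilon$, and $\eta,\varepsilon>0$. For every sufficiently large $r$ there is a finite program $\sigma^r$, agreeing with $\sigma$ in positions $1,\dots,r$, such that
\[
\sum_{j>r}w_j^r\leq\eta\qquad\text{and}\qquad\|m^r_\Vis-m_\Vis-\beta\delta_v\|_\omega\leq\varepsilon\quad\text{for some }\beta\in[c_*\eta,\eta].
\]
\end{alem}

\begin{proof}
Let $\eta_0=\eta/C_1$, where the constant $C_1\geq2$ is chosen below. Pick $f\in\Upsilon_{\min}$ with $f\leq v$, and put $r'=r+1+|v-f|$. Let $r''$ be the largest integer with $B^{3(r''-r)}w_r\leq\eta_0$. Since $w_r\to0$, we have $r''>r'$ for large $r$. After position $r$, let $\sigma^r$ consist of
\begin{itemize}
\item $\set_f$ in position $r+1$;
\item $v(i)-f(i)$ copies of $\add_i$, for each $i$, in positions $r+2,\dots,r'$;
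\item $\wait$ in positions $r'+1,\dots,r''$, and $\toss$ in all later positions.
\end{itemize}
After position $r$, the weights grow by the factor $B^3$ up to position $r''$, and then decay by the factor $B$. Hence
\begin{equation}\label{eq:weights}
w^r_{r''}>B^{-3}\eta_0,\qquad\sum_{j>r}w^r_j\leq2\eta_0\leq\eta,\qquad\lim_{r\to\infty}\sum_{r<j\leq r'}w_j^r=0.
\end{equation}
In particular $W^r\leq W+\eta$, and Lemma~\ref{lem:continuity} applies to $\sigma^r\to\sigma$.

We claim that
\begin{equation}\label{eq:pure}
\lim_{s\to\infty}\limsup_{r\to\infty}\,m^r(V\neq v,\ a\geq B^s)=0.
\end{equation}
As in the proof of Lemma~\ref{lem:levels}, recoveries, descending rounds, and ascending rounds of epochs $j\leq r'$ contribute at most $C(W^rB^{-s}+\sum_{s\leq j\leq r'}w^r_j)$. This vanishes in the double limit by \eqref{eq:weights}. Runs with initial size above $B^r$ contribute at most $CW^rB^{-6r}$, by Lemma~\ref{lem:run} and \eqref{eq:stages}.

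In any other run, the ascending rounds at the levels $B^i$, $i>r$, are fresh. Until one of them misreads, $V=v$ throughout the ascending rounds of epochs $j>r'$. A misreading at level $B^i$ has probability at most $p_i$. At that moment $D\leq CB^i$ by \eqref{eq:Vrun}, so the rest of the run has expected length at most $CW^rB^{6i}$. Since $E_o[M]\leq C$, the remaining contribution is at most $CW^r\sum_{i>r}B^{6i}p_i$, which tends to $0$. This proves \eqref{eq:pure}.

Lemma~\ref{lem:continuity} and \eqref{eq:pure} give $m^r_\Vis(u)\to m_\Vis(u)$ for every $u\neq v$. Both $W^r$ and the number of $\add$ instructions in $\sigma^r$ are bounded in $r$. So by Lemma~\ref{lem:tail}, $m^r_\Vis(u)/\omega(u)\to0$ as $|u|\to\infty$, uniformly in $r$, and likewise for $m_\Vis$. With $\beta_r=m^r_\Vis(v)-m_\Vis(v)$, it follows that
\[
\|m^r_\Vis-m_\Vis-\beta_r\delta_v\|_\omega\longrightarrow0.
\]

Lemma~\ref{lem:continuity} and \eqref{eq:pure} also give $\lim_s\limsup_r|\beta_r-m^r(a\geq B^s)|=0$. For fixed $s$ and large $r$, Lemma~\ref{lem:levels} with $j=r''$ and \eqref{eq:weights} show that
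\[
cB^{-3}\eta_0\leq m^r(a\geq B^s)\leq C\Big((W+\eta)B^{-s}+\sum_{j\geq s}w_j+2\eta_0\Big).
\]
Hence $c_2\eta_0\leq\beta_r\leq C_2\eta_0$ for large $r$, where $c_2$ and $C_2$ depend only on $\Upsilon$ and $\alpha$. Take $C_1=\max\{2,C_2\}$ and $c_*=c_2/C_1$.
\end{proof}

We can now construct the program. Let $q$ have support $\Upsilon$ and exponent $\alpha$, and let $\sigma^0$ consist only of $\toss$ instructions. Since $\|m^0_\Vis\|_\omega<\infty$ and $\inf_\Upsilon q/\omega>0$, there is $Z>0$ such that $Zq-m^0_\Vis\geq\omega$ on $\Upsilon$. Let $v_0,v_1,\dots$ list every element of $\Upsilon$ infinitely often. We define finite programs $\sigma^k$ whose \emph{deficits} $\Delta_k=Zq-m^k_\Vis$ satisfy
\begin{equation}\label{eq:deficit}
\Delta_k\geq4^{-k}\omega\quad\text{on }\Upsilon.
\end{equation}
Given $\sigma^k$, apply Lemma~\ref{lem:pointmass} with $v=v_k$, $\eta=\eta_k:=\Delta_k(v_k)/2$, $\varepsilon=4^{-k-1}$, and a position $r=r_k$ larger than all earlier choices. Call the resulting program $\sigma^{k+1}$. Then
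\begin{equation}\label{eq:recursion}
|\Delta_{k+1}-\Delta_k+\beta_k\delta_{v_k}|\leq4^{-k-1}\omega,\qquad c_*\eta_k\leq\beta_k\leq\eta_k.
\end{equation}
On $\Upsilon$ this gives $\Delta_{k+1}\geq\Delta_k/2-4^{-k-1}\omega\geq4^{-k-1}\omega$, so \eqref{eq:deficit} is preserved.

The deficits are non-negative and $\sum_v\Delta_0(v)\leq Z$. Summing \eqref{eq:recursion} over $v$ and $k$ therefore gives $\sum_k\beta_k\leq Z+\sum_v\omega(v)$. Hence $\sum_k\eta_k<\infty$. Fix $v\in\Upsilon$. The non-negative sequence $\Delta_k(v)$ converges, because $\Delta_{k+1}(v)\leq\Delta_k(v)+4^{-k-1}$. It equals $2\eta_k$ for the infinitely many $k$ with $v_k=v$, so its limit is $0$. Thus
\begin{equation}\label{eq:limit}
m^k_\Vis(v)\longrightarrow Zq(v)\quad\text{for all }v\in\Upsilon.
\end{equation}

Since $r_k$ increases to infinity, the programs $\sigma^k$ converge digit by digit to a program $\sigma$. For all $s\geq0$ and $k\geq k_0$, Lemma~\ref{lem:pointmass} gives
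\[
\sum_{j\geq s}w^k_j\leq\sum_{j\geq s}w^{k_0}_j+\sum_{i\geq k_0}\eta_i.
\]
Therefore $\sup_kW^k<\infty$ and $\lim_s\sup_k\sum_{j\geq s}w^k_j=0$. By Lemma~\ref{lem:continuity}, the program $\sigma$ has $W<\infty$. So $\Univ(\Upsilon,\alpha,\sigma)$ is robust by Proposition~\ref{prop:robust}.

By Lemma~\ref{lem:levels}, $m^k(a\geq B^s)\to0$ as $s\to\infty$, uniformly in $k$. Together with Lemma~\ref{lem:continuity}, this shows that $m^k_\Vis(v)\to m_\Vis(v)$ for every $v$. By \eqref{eq:limit}, $m_\Vis=Zq$ on $\Upsilon$, and both sides vanish elsewhere. Summing over $v$ gives $E_o[\tau]=Z$, and so $\pi_\Vis=m_\Vis/Z=q$.\hfill\qed

\end{document}
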